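\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\fw}{fw}
\DeclareMathOperator{\copw}{copwidth}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\WReach}{WReach}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tw}{treewidth}
\DeclareMathOperator{\dgn}{degeneracy}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Flip-width of weakly sparse graphs:\\ a proof by breadth-first search}
\author{Claude}
\date{Autonomous unpublished manuscript}

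\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Toru\'nczyk's theorem that, on graph classes excluding a biclique, the flip-width parameters capture degeneracy, treewidth, and bounded expansion. We sort the vertices by their distance from a small set in a flipped graph, and look at the first few vertices of each part of the flip. For $K_{t,t}$-free graphs $G$, where $t\ge2$, this gives $\tilde\nabla_{r-1}(G)<2(t+2)(t-1)\fw_r(G)$ directly from the definitions. The same lemma gives $\tw(G)\le 6(t-1)\fw_\infty(G)$. The original proof relies on a theorem about induced subdivisions and yields a polynomial of degree $36$. A later proof passes through a second game and triples the radius. Ours does neither.
\end{abstract}

\section{Introduction}

Degeneracy, treewidth, and bounded expansion are three basic ways of saying that a class of graphs is sparse~\cite{NO12}. All three reject the class of cliques, although cliques are trivial from the point of view of logic and algorithms. Much recent work therefore looks for versions of these notions that tolerate dense graphs. The first test for a candidate is that it gives back the old notion on \emph{weakly sparse} classes, those that exclude some biclique $K_{t,t}$ as a subgraph. Clique-width, for example, passes this test with respect to treewidth~\cite{GW00}.

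Toru\'nczyk~\cite{Tor23} proposed one family of candidates for all three notions: the \emph{flip-width} parameters $\fw_r$, for $r\in\N\cup\{\infty\}$. They are defined by a pursuit game in which a \emph{runner} moves at speed $r$, and a \emph{flipper} tries to isolate the runner by inverting adjacencies between the parts of a partition of bounded size. The central claim of that paper is that bounded flip-width is a dense counterpart of bounded expansion. It rests on the theorem that flip-width passes the above test.

\paragraph{Contribution}
We reprove this theorem in all three of its parts, with better lower bounds on flip-width. Its difficult direction reduces to one observation about flips and total orders (Lemma~\ref{lem:order}), followed by a counting argument. The complete proof that weakly sparse classes of bounded flip-width have bounded expansion consists of Sections~\ref{sec:hideouts}, \ref{sec:order}, and~\ref{sec:finite}. It takes about a page and cites no theorem. The other results of~\cite{Tor23}, such as those on twin-width, transductions, and approximation, are not our subject.

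\section{Overview}

This section states the results and compares our proof with the earlier ones. Definitions follow in Section~\ref{sec:prelims}.

\paragraph{Weakly sparse classes}
Our goal is the following statement.

\begin{theorem}[{\cite[Thm.~2.5]{Tor23}}]\label{thm:main}
For every graph class $\CC$:
\begin{enumerate}
\item $\CC$ has bounded degeneracy $\iff$ $\CC$ is weakly sparse and $\fw_1(\CC)<\infty$;
\item $\CC$ has bounded treewidth $\iff$ $\CC$ is weakly sparse and $\fw_\infty(\CC)<\infty$;
\item $\CC$ has bounded expansion $\iff$ $\CC$ is weakly sparse and has bounded flip-width.
\end{enumerate}
\end{theorem}

The implications from left to right come from short, known strategies for the flipper, which we include. The difficulty lies in the converses. For these we prove (Theorem~\ref{thm:bounds}) that for all integers $t\ge2$ and $r\ge1$, every $K_{t,t}$-free graph $G$ satisfies
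\begin{align}
\dgn(G)&<(t+2)(t-1)\cdot\fw_1(G),\label{eq:deg}\\
\tw(G)&\le 6(t-1)\cdot\fw_\infty(G),\label{eq:tw}\\
\tilde\nabla_{r-1}(G)&<2(t+2)(t-1)\cdot\fw_r(G).\label{eq:nabla}
\end{align}
Inequality~\eqref{eq:deg} implies the bound $2t^2\fw_1(G)$ of~\cite[Thm.~6.1]{Tor23}. A graph of degeneracy $d\ge1$ is $K_{d+1,d+1}$-free, so~\eqref{eq:nabla} gives $\tilde\nabla_{r-1}(G)<2d(d+3)\fw_r(G)$. This replaces the bound $O(r\cdot d\cdot\fw_r(G))^{36}$ of~\cite[Thm.~6.4]{Tor23}.

\paragraph{The idea}
The runner would like to follow paths of $G$, but must move in a flip $G'$. Suppose an edge $uv$ is missing from $G'$. We do not look for a detour from $u$ to $v$. It is enough that $v$ can be entered from some vertex that a breadth-first search of $G'$ finds no later than $u$. The first $t$ vertices that the search finds in the part of $u$ are natural candidates. They all fail only if $v$ is their common neighbor in $G$, and this happens for fewer than $t$ vertices $v$. So, outside a small set of exceptions, the search in $G'$ keeps pace with every path of $G$.

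\paragraph{Cop-width}
Our proof does not use the Cops and Robber game. However, the same lemma relates that game to flip-width without changing the radius. We have not seen this in the literature.

\begin{theorem}[Sec.~\ref{sec:copw}]\label{thm:copw}
If $G$ is $K_{t,t}$-free, $t\ge2$, and $r\in\N\cup\{\infty\}$, then $\copw_r(G)\le 4t^2\fw_r(G)^2$.
\end{theorem}

\paragraph{Related work}
The original proof~\cite{Tor23} treats the three items by three methods. The first uses near-twins. The second goes through rank-width, using well-linked sets~\cite{OS06} and the theorem of Gurski and Wanke~\cite{GW00}. The third combines the first with a result of Dvo\v r\'ak~\cite{Dvo18} to obtain an induced subdivision with paths of equal lengths, and then analyses the flips of this subdivision layer by layer.

The closest work, and the simplest earlier proof that we know, is due to Drabik, Dumas, M\"ahlmann, Przybyszewski, and Toru\'nczyk~\cite{DDMPT26}. Their proof of the third item has three stages. First, they delete the parts of size less than $t^2$ and the vertices that are almost complete to a larger part, bound the number of deleted vertices, and show by a case analysis that every remaining edge has a detour of length at most $3$ in the flip~\cite[Lem.~3.1]{DDMPT26}. Second, they let cops simulate the flipper, which bounds $\copw_r$ in terms of $\fw_{3r}$~\cite[Lem.~4.11]{DDMPT26}. Third, they invoke the characterization of bounded expansion by cop-width~\cite[Cor.~4.6]{Tor23}. As the radius triples, this route gives neither the first item of Theorem~\ref{thm:main} nor a bound on $\tilde\nabla_{r-1}$ in terms of $\fw_r$.

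We share their plan of neutralizing a flip by discarding a few vertices for each part. The use of common neighbors of large classes goes back at least to~\cite{GW00}. Our new step is to choose the discarded vertices \emph{according to a search order of the flip}. This removes the almost complete vertices and the detours. The size bound becomes the definition of $K_{t,t}$-freeness, and the lemma applies directly to an arbitrary subdivision, with no second game. What we give up is uniformity: the deleted set of~\cite{DDMPT26} depends only on $G$ and the partition, and serves many other purposes there.

Hideouts and the strategies in Section~\ref{sec:strategies} are taken from~\cite{Tor23}, except for the strategy on tree decompositions, which is classical. Sharper upper bounds on flip-width appear in~\cite{Hic23}. Lemma~\ref{lem:linked} is a standard argument of Robertson and Seymour~\cite{RS95}; see also~\cite{Ree97}. Balanced separators are used for the infinite radius in~\cite{DDMPT26} as well. We prove all the borrowed lemmas. The only result used without proof is Fact~\ref{fact:zhu}, which does not involve flips and is needed only from left to right, exactly as in~\cite{Tor23}.

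\paragraph{Organization}
Section~\ref{sec:strategies} describes strategies for the two players. Section~\ref{sec:wsparse} contains the new argument and proves Theorem~\ref{thm:main}. Section~\ref{sec:copw} is a supplement on cop-width, and Section~\ref{sec:discussion} closes with a question.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
All graphs are finite, simple, and nonempty. For $X\subseteq V(G)$, the ball $B^r_G(X)$ consists of the vertices joined to $X$ by a path of length at most $r$, or by any path if $r=\infty$. We abbreviate $B^r_G(\{v\})$ to $B^r_G(v)$. A graph is \emph{$K_{t,t}$-free} if it has no subgraph $K_{t,t}$; equivalently, any $t$ vertices have at most $t-1$ common neighbors. A class is \emph{weakly sparse} if its members are $K_{t,t}$-free for a common $t$. We always take $t\ge2$, which loses no generality. For a graph parameter $f$, we write $f(\CC)$ for its supremum over $\CC$.

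\subsection{Sparsity theory}
The \emph{degeneracy} of $G$ is the largest minimum degree of a subgraph of $G$. Equivalently, it is the least $d$ such that in some total order of $V(G)$, each vertex has at most $d$ smaller neighbors. Tree decompositions and treewidth have their usual meaning.

A \emph{${\le}r$-subdivision} of $H$ arises by placing at most $r$ new vertices on each edge of $H$. The number $\tilde\nabla_r(G)$ is the largest average degree of a graph $H$ that has a ${\le}r$-subdivision among the subgraphs of $G$. A class $\CC$ has \emph{bounded expansion} if $\tilde\nabla_r(\CC)<\infty$ for all $r\in\N$.

Given a total order of $V(G)$, let $\WReach_r[v]$ be the set of those $w$ for which some walk of length at most $r$ leads from $v$ to $w$ and has $w$ as its least vertex. This set includes $v$. The \emph{weak coloring number} $\wcol_r(G)$ is the minimum of $\max_v|\WReach_r[v]|$ over all orders.

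\begin{fact}[Zhu~\cite{Zhu09}]\label{fact:zhu}
If $\CC$ has bounded expansion, then $\wcol_r(\CC)<\infty$ for all $r\in\N$.
\end{fact}

\subsection{Flip-width}
Let $\PP$ be a partition of $V(G)$, and declare some unordered pairs $A,B$ of its parts \emph{flipped}, where $A=B$ is allowed. Invert the adjacency of any two distinct vertices whose parts are flipped. The resulting graph is a \emph{$\PP$-flip} of $G$, and a \emph{$k$-flip} if $|\PP|\le k$.

The \emph{flipper game} of radius $r\in\N\cup\{\infty\}$ and width $k\ge1$ starts with $G_0=G$ and a vertex $v_0$ of the runner's choice. In round $i\ge1$, first the flipper names a $k$-flip $G_i$ of $G$, and then the runner picks $v_i\in B^r_{G_{i-1}}(v_{i-1})$. The flipper wins once $v_i$ is isolated in $G_i$. The least width at which the flipper can force a win is $\fw_r(G)$. A class $\CC$ has \emph{bounded flip-width} if $\fw_r(\CC)<\infty$ for all $r\in\N$.

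\section{Strategies}\label{sec:strategies}

Nothing in this section is new. We include the proofs to keep the paper self-contained.

\subsection{Isolating vertices}

\begin{lemma}\label{lem:upper}
We have $\fw_r(G)\le s+2^s$ in each of the following cases:
\begin{enumerate}
\item $r=1$ and $s=\dgn(G)+1$;
\item $r=\infty$ and $s=\tw(G)+1$;
\item $r\in\N$ and $s=\wcol_{2r}(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Removing all edges that meet a set $Z$ of at most $s$ vertices is an $(s+2^s)$-flip. Indeed, split $Z$ into singletons, group the other vertices by their neighborhoods in $Z$, and flip $\{z\}$, for each $z\in Z$, with the parts adjacent to $z$. In round $i$, the flipper isolates a set $Z_i$ in this way. In particular, each $G_i$ is a subgraph of $G$.

(1) Fix an order witnessing the degeneracy, and let $Z_i$ consist of $v_{i-1}$ and its smaller neighbors. To survive, the runner needs $v_i>v_{i-1}$, which cannot go on forever.

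(2) Root an optimal tree decomposition. For a node $x$, let $C_x$ be the set of vertices that occur only in bags of the subtree at $x$. Before round $i$, the flipper holds a node $x$ such that $B^\infty_{G_{i-1}}(v_{i-1})\subseteq C_x$; initially $x$ is the root. Let $Z_i$ be the bag of $x$. If $v_i\notin Z_i$, then the component of $v_i$ in $G-Z_i$ lies in $C_y$ for a child $y$ of $x$, and the flipper descends to $y$. This too cannot go on forever.

(3) Fix an order witnessing $\wcol_{2r}(G)$, and let $Z_i=\WReach_{2r}[v_{i-1}]$. Write $B_i=B^r_{G_i}(v_i)$ and $\mu_i=\min B_i$. If the runner survives round $i$, then $B_i$ avoids $Z_i$, so $\mu_i\notin Z_i$. There is a walk in $G$ of length at most $2r$ from $v_{i-1}$ through $v_i$ to $\mu_i$ that stays in $B_{i-1}\cup B_i$. As $\mu_i\notin Z_i$, the walk visits a vertex smaller than $\mu_i$, and this vertex must lie in $B_{i-1}$. Hence $\mu_{i-1}<\mu_i$, and the game ends.
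\end{proof}

\subsection{Hideouts}\label{sec:hideouts}

\begin{definition}[{\cite[Sec.~5.2]{Tor23}}]
Let $r\in\N\cup\{\infty\}$, $k,m\ge1$, and $U\subseteq V(G)$. Call $v\in U$ \emph{poor} in a flip $G'$ if $|B^r_{G'}(v)\cap U|\le m$, and \emph{rich} otherwise. The set $U$ is an \emph{$(r,k,m)$-hideout} if $|U|>m$ and at most $m$ of its vertices are poor in each $k$-flip of $G$.
\end{definition}

\begin{lemma}\label{lem:hideout}
If $G$ has an $(r,k,m)$-hideout, then $\fw_r(G)>k$.
\end{lemma}
\begin{proof}
The runner keeps $v_i$ rich in $G_i$. A suitable $v_0$ exists since $|U|>m$. From a vertex that is rich in $G_{i-1}$, the runner reaches more than $m$ vertices of $U$, and one of them is rich in $G_i$. A rich vertex is never isolated.
\end{proof}

\section{Flip-width of weakly sparse graphs}\label{sec:wsparse}

We now bound flip-width from below.

\begin{theorem}\label{thm:bounds}
Let $G$ be a $K_{t,t}$-free graph, where $t\ge2$.
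\begin{enumerate}
\item[(a)] If $1\le r<\infty$ and $G$ contains a ${\le}(r-1)$-subdivision of $H$ as a subgraph, then $H$ has minimum degree less than $(t+2)(t-1)\fw_r(G)$.
\item[(b)] The treewidth of $G$ is at most $6(t-1)\fw_\infty(G)$.
\end{enumerate}
\end{theorem}

Before proving this, we deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) with $r=1$ is~\eqref{eq:deg}, and part (b) is~\eqref{eq:tw}. Part (a) also gives~\eqref{eq:nabla}, because a graph of average degree $a$ has a subgraph of minimum degree at least $a/2$. This proves the three implications from right to left.

For the other direction, flip-width is bounded by Lemma~\ref{lem:upper}, together with Fact~\ref{fact:zhu} in the third item. The class is weakly sparse because a subgraph $K_{t,t}$ forces the degeneracy, the treewidth, and $\tilde\nabla_0$ to be at least $t$.
\end{proof}

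\subsection{Flips and orders}\label{sec:order}

Let $G$ be $K_{t,t}$-free, and let $\PP$ be a partition of $V(G)$ into at most $k$ parts. Given a total order of $V(G)$, define two sets:
\begin{itemize}
\item $S$ consists of the first $t-1$ vertices of each part (the whole part, if it is smaller);
\item $T$ consists of the vertices that are adjacent in $G$ to all of the first $t$ vertices of some part of size at least $t$.
\end{itemize}
Every part contributes at most $t-1$ vertices to each set, so $|S|,|T|\le k(t-1)$.

\begin{lemma}\label{lem:order}
Let $G'$ be a $\PP$-flip of $G$, and let $uv\in E(G)$ with $u\notin S$ and $v\notin T$. Then
\[\dist_{G'}(w,v)\le1\qquad\text{for some }w\le u.\]
Moreover, $w$ can be taken to be $u$ or one of the first $t$ vertices of the part of $u$.
\end{lemma}
\begin{proof}
If the parts of $u$ and $v$ are not flipped, take $w=u$. Suppose they are. Since $u\notin S$, the part of $u$ has at least $t$ vertices, and its first $t$ vertices are ${\le}\,u$. Since $v\notin T$, one of them, say $w$, is not adjacent to $v$ in $G$. Then $w=v$ or $wv\in E(G')$.
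\end{proof}

Both parts of Theorem~\ref{thm:bounds} follow by choosing a suitable order.

\subsection{Finite radius}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(a)]
Let $k=\fw_r(G)$ and $m=k(t-1)$, and suppose that $H$ has minimum degree at least $(t+2)m$. View $U=V(H)$ as a subset of $V(G)$, and note that $|U|>m$. By Lemma~\ref{lem:hideout}, $U$ is not an $(r,k,m)$-hideout. So more than $k(t-1)$ vertices of $U$ are poor in some $k$-flip $G'$, and one part of this flip contains a set $X$ of $t$ poor vertices. Thus
\begin{equation}\label{eq:poor}
|B^r_{G'}(X)\cap U|\le tm.
\end{equation}

Order $V(G)$ by nondecreasing value of $f(v):=\dist_{G'}(X,v)\in\N\cup\{\infty\}$, breaking ties arbitrarily. Let $S$ and $T$ be the sets defined by this order. By Lemma~\ref{lem:order},
\begin{equation}\label{eq:step}
f(v)\le f(u)+1\qquad\text{whenever }uv\in E(G),\ u\notin S,\ v\notin T.
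\end{equation}
The order begins with $X$. Hence the last vertex $x$ of $X$ is the $t$th vertex of its part, and $x\notin S$.

The subdivision provides $(t+2)m$ paths of length at most $r$ from $x$ to other vertices of $U$, any two of which share only $x$. At most $2m$ of them meet $(S\cup T)-\{x\}$. On each of the remaining paths, of which there are at least $tm$, inequality~\eqref{eq:step} applies to every edge, directed away from $x$. As $f(x)=0$, all these paths end in $B^r_{G'}(X)$. Their ends, together with $x$, are more than $tm$ vertices of $U$. This contradicts~\eqref{eq:poor}.
\end{proof}

\subsection{Infinite radius}

Here the role of the subdivision is played by a set with no small balanced separator.

\begin{lemma}[\cite{RS95,Ree97}]\label{lem:linked}
If $\tw(G)>3s$, then there is a set $U$ of $2s+1$ vertices such that for every set $Z$ of at most $s$ vertices, some component of $G-Z$ contains more than $s$ vertices of $U$.
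\end{lemma}
\begin{proof}
Suppose there is no such set. Let $N(C)$ denote the set of neighbors of $C$ outside $C$. We show by induction on $|C|$ that if $|N(C)|\le2s$, then $G[C\cup N(C)]$ has a tree decomposition of width at most $3s$ with $N(C)$ inside one bag. The case $C=V(G)$ is then a contradiction.

If $|C\cup N(C)|\le2s+1$, use a single bag. Otherwise, add vertices of $C$ to $N(C)$ to get a set $U$ of size $2s+1$. Take $Z$ with $|Z|\le s$ such that each component of $G-Z$ has at most $s$ vertices of $U$. Let $B=U\cup(Z\cap C)$, so that $|B|\le3s+1$. Each component $C'$ of $G[C-B]$ is smaller than $C$ and lies in a component $D$ of $G-Z$. We have $N(C')\subseteq B$ and $N(C')\subseteq Z\cup(U\cap D)$, so $|N(C')|\le2s$. Apply induction to each $C'$, and attach the bag containing $N(C')$ to a new bag $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(b)]
Let $k=\fw_\infty(G)$ and $s=2k(t-1)$. Suppose that $\tw(G)>3s$, and take $U$ from Lemma~\ref{lem:linked}. Given a $k$-flip $G'$, order $V(G)$ by listing the components of $G'$ one after another. Let $Z=S\cup T$, so that $|Z|\le s$. By Lemma~\ref{lem:order}, no edge $uv$ of $G-Z$ has $u$ in an earlier component of $G'$ than $v$. So each component of $G-Z$ lies within a component of $G'$, and therefore some component of $G'$ contains more than $s$ vertices of $U$. These vertices are rich, and at most $s$ vertices of $U$ remain. Thus $U$ is an $(\infty,k,s)$-hideout, contradicting Lemma~\ref{lem:hideout}.
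\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Cop-width at the same radius}\label{sec:copw}

As a further application of Lemma~\ref{lem:order}, we prove Theorem~\ref{thm:copw}. The \emph{Cops and Robber game} of radius $r$~\cite[Sec.~4]{Tor23} starts with $C_0=\emptyset$ and a vertex $v_0$ chosen by the robber. In round $i$, the cops announce a set $C_i\subseteq V(G)$, and the robber moves to a vertex $v_i$ along a path of length at most $r$ that avoids $C_{i-1}\cap C_i$. The cops win if $v_i\in C_i$. The least $s$ such that they can force a win with sets of size at most $s$ is $\copw_r(G)$.

The cops do not know where the robber will stop, so we start the search from all candidates at once.

\begin{lemma}\label{lem:cover}
Let $G'$ be a $k$-flip of a $K_{t,t}$-free graph $G$, and let $\emptyset\ne Y\subseteq V(G)$. There are sets $Z\subseteq V(G)$ and $X\subseteq Y$, with $|Z|\le2k(t-1)$ and $|X|\le kt$, such that
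\[B^r_{G-Z}(y)\subseteq B^r_{G'}(X\cup\{y\})\qquad\text{for all }y\in Y-Z\text{ and }r\in\N\cup\{\infty\}.\]
\end{lemma}
\begin{proof}
Order $V(G)$ by $f(v):=\dist_{G'}(Y,v)$, and let $Z=S\cup T$. For each $w$ that is among the first $t$ vertices of its part and has $f(w)<\infty$, put into $X$ one vertex of $Y$ nearest to $w$ in $G'$.

Let $y=p_0,\dots,p_\ell$ be a path in $G-Z$. We show by induction that $\dist_{G'}(X\cup\{y\},p_i)\le i$. For $i\ge1$, apply Lemma~\ref{lem:order} to $u=p_{i-1}$ and $v=p_i$, obtaining $w$. If $w=p_{i-1}$, we are done. Otherwise $w$ is among the first $t$ vertices of its part, and $f(w)\le f(p_{i-1})\le i-1$ since $X\cup\{y\}\subseteq Y$. Then $\dist_{G'}(X,w)=f(w)\le i-1$, and we are done again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copw}]
Let $k=\fw_r(G)$, and let $\WW_0$ be the family of singletons in $V(G)$. Obtain $\WW_{n+1}$ from $\WW_n$ by adding every nonempty set $Y$ for which some $k$-flip $G'$ satisfies $B^r_{G'}(y)\in\WW_n$ for all $y\in Y$. These families stabilize at some $\WW_N$. Every ball $B^r_G(v)$ belongs to $\WW_N$. Otherwise a runner starting at $v$ could keep $B^r_{G_i}(v_i)$ outside $\WW_N$ forever, and would never be isolated.

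The cops choose sets $Z_0=\emptyset,Z_1,Z_2,\dots$ and announce $C_i=Z_{i-1}\cup Z_i$. This confines the next move of the robber to $R_i:=B^r_{G-Z_i}(v_i)$. While the robber is free, they maintain a cover of $R_i$ by at most $kt+1$ members of $\WW_{N-i}$. Such a cover exists for $i=0$.

For each set $Y$ in the cover, define $Z_Y$ as follows. If $Y$ is a singleton, let $Z_Y=Y$. Otherwise $i<N$, and some $k$-flip $G'$ has $B^r_{G'}(y)\in\WW_{N-i-1}$ for all $y\in Y$; let $Z_Y$ be the set $Z$ that Lemma~\ref{lem:cover} gives for $G'$ and $Y$. Let $Z_{i+1}$ be the union of the sets $Z_Y$. A robber who survives round $i+1$ stops in $Y-Z_Y$ for some set $Y$ of the second kind. Lemma~\ref{lem:cover} then covers $R_{i+1}$ by at most $kt+1$ balls from $\WW_{N-i-1}$. Hence the robber is caught by round $N+1$, and the number of cops is at most $2\cdot(kt+1)\cdot2k(t-1)\le4k^2t^2$.
\end{proof}

\section{Discussion}\label{sec:discussion}

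Theorem~\ref{thm:bounds}(a) also shows that weakly sparse classes of \emph{almost} bounded flip-width are nowhere dense, as first proved in~\cite[Sec.~10.2]{Tor23}. If a class of $K_{t,t}$-free graphs is not nowhere dense, then for a fixed $r$ its members contain ${\le}(r-1)$-subdivisions of all cliques $K_n$. Such a subdivision spans an induced subgraph with at most $rn^2$ vertices, whose radius-$r$ flip-width exceeds $(n-1)/((t+2)(t-1))$. So the flip-width of induced subgraphs is not subpolynomial in their size.

The clique $K_{2t-1}$ is $K_{t,t}$-free, has flip-width $1$ at every radius, and has minimum degree and treewidth $2t-2$. Hence the coefficient in~\eqref{eq:tw} is optimal up to a factor of $3$. For finite radii, this example leaves a gap.

\begin{question}
Can the factor $(t+2)(t-1)$ in Theorem~\ref{thm:bounds}(a) be replaced by $O(t)$?
\end{question}

\end{document}
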